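\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\B{{\mathcal{B}}}
\def\H{{\mathcal{H}}}
\def\P{{\mathcal{P}}}
\def\Q{{\mathcal{Q}}}
\def\S{{\mathcal{S}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}

\begin{document}

\title[A short proof of Mori's theorem]{A short proof of Mori's theorem on \\ isometries between Grassmann spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mori proved that every surjective isometry between proper Grassmann spaces of two von Neumann algebras is a Jordan $^*$-isomorphism followed by orthocomplementation on a direct summand.
We give a short proof which treats all von Neumann algebras at once.
Besides the spectral theorem, the bicommutant theorem and similar basic facts, it uses only the Mazur--Ulam theorem.
It needs no comparison of projections, no type decomposition, and neither Dye's theorem nor the Hatori--Moln\'ar theorem.
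\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
The metric of an operator algebra determines much of its algebraic structure.
The model for results of this kind is Kadison's theorem \cite{K}: a unital complex linear surjective isometry between C$^*$-algebras is a \emph{Jordan $^*$-isomorphism}, that is, a complex linear bijection which preserves adjoints and the product $xy+yx$.
Linearity can often be recovered from the metric as well.
The Mazur--Ulam theorem \cite{MU} says that a surjective isometry between real normed spaces which sends $0$ to $0$ is real linear, and Hatori and Moln\'ar \cite{HM} showed that a surjective isometry between the unitary groups of two von Neumann algebras has a real linear extension.\smallskip

This paper is about the same problem for the set $\P(M)$ of projections in a von Neumann algebra $M$, with the norm metric.
Following \cite{Mori}, we call a connected component of $\P(M)$ with at least two points a \emph{Grassmann space} in $M$.
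Wigner's theorem describes the surjective isometries of the Grassmann space of rank one projections in $\B(\H)$.
The other Grassmann spaces in $\B(\H)$ were treated by Botelho, Jamison and Moln\'ar \cite{BJM} and by Geh\'er and \v{S}emrl \cite{GS1}, \cite{GS2}.
Mori \cite{Mori} settled the case of arbitrary von Neumann algebras (Theorem \ref{thm-G} below).
His proof starts from a metric characterization, adapted from \cite{GS2}, of a relation close to orthogonality.
It separates finite from properly infinite projections, applies the Hatori--Moln\'ar theorem in $2\times 2$ corners, and patches the resulting maps into an orthoisomorphism of $\P(M)$.
It ends with Dye's theorem \cite{D} and a supplement for type I$_2$.

Two other works are close to ours.
Ren, Qian and Wu \cite{RQW} recently showed that a surjective isometry of the projections of a unital C$^*$-algebra is real linear in exponential coordinates and preserves the canonical connection.
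They used this to describe the isometries in the case of the Calkin algebra.
There the tangent spaces are copies of a prime C$^*$-algebra, so the real form of Kadison's theorem and Herstein's theorem \cite{H} apply.
In a general von Neumann algebra the tangent space at $p$ is a corner $pMp^{\perp}$, where $p^{\perp}:=1-p$.
Solel \cite[Theorem 2.1]{So} described the \emph{complex} linear isometries between such corners, by a long argument that goes through the type decomposition.
A real linear isometry of a corner, however, need not preserve the product $xy^*x$.
If $p\in\B(\H)$ has rank one, for instance, the corner is a Hilbert space and every real orthogonal transformation is an isometry of it.\smallskip

In Section \ref{Grassmann}, we prove Mori's theorem in three steps, without assuming any of the results on operator algebras or rings mentioned above.
First, we linearize the isometry at one point (Lemmas \ref{lem-reflection} and \ref{lem-linear}).
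This step is known in substance \cite[Lemma 2.8 and Theorem 2.10]{RQW}.
It combines V\"ais\"al\"a's reflection argument \cite{V}, in the form developed in \cite{HHMM} and \cite{BJM}, with the one-parameter group argument of \cite{HM}, and we include a short proof.
Second, we show that the linearization preserves $xy^*x$, by comparing one coefficient of a power series (Lemma \ref{lem-triple}).
Third, we observe that the identity behind Herstein's theorem \cite{H}, \cite{Sm}, \cite{B} makes sense in a corner, although a corner is not a ring.
This identity yields the central projection of the theorem directly (Lemma \ref{lem-split}), and a standard extension argument then yields the isomorphism (Lemma \ref{lem-extend}).
The simplification comes from the second and third steps, which remove all case distinctions.

In Section \ref{lattice}, we derive the other theorem of \cite{Mori}: in the absence of type I$_1$ summands, the metric space $\P(M)$ determines $M$ up to Jordan $^*$-isomorphism (Theorem \ref{thm-l}).

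\section{Isometries between Grassmann spaces}\label{Grassmann}
Our reference for basic facts on von Neumann algebras is \cite{KR}.
For an element $a$ of a von Neumann algebra $M\subset\B(\H)$, let $z(a)$ be its central support.
It is the projection onto the closed span of $Ma\H$, so that $z(a)a=a$, and $bMa=0$ if and only if $bz(a)=0$.
A Grassmann space $\P$ is \emph{proper} if $z(p)=z(p^{\perp})=1$ for all $p\in\P$.
As we recall in Section \ref{lattice}, every Grassmann space becomes proper after a direct summand on which it is constant has been discarded.

\begin{theorem}[Mori {\cite[Theorem 2.1]{Mori}}]\label{thm-G}
Let $T\colon\P\to\Q$ be a surjective isometry, where $\P$ and $\Q$ are proper Grassmann spaces in von Neumann algebras $M$ and $N$.
Then
\[
T(p)=J(p)r+J(p^{\perp})r^{\perp},\quad p\in\P,
\]
for some Jordan $^*$-isomorphism $J\colon M\to N$ and some central projection $r\in N$.
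\end{theorem}

It is convenient to work with symmetries, that is, self-adjoint unitaries.
The sets $\S:=\{2p-1\mid p\in\P\}$ and $\S':=\{2q-1\mid q\in\Q\}$ are connected components of the sets of symmetries in $M$ and $N$, and
\[
\Phi(2p-1):=2T(p)-1
\]
defines a surjective isometry $\Phi\colon\S\to\S'$.
Lemmas \ref{lem-reflection}--\ref{lem-triple} hold for every surjective isometry between two such components.

For $s\in\S$, the \emph{reflection} $\rho_s(t):=sts$ is an isometric involution of the set of symmetries.
It fixes $s$, so it maps $\S$ onto $\S$.
For symmetries $s,t$ and $u:=st$, the identity $u^2-1=2(u-1)+(u-1)^2$ gives
\begin{equation}\label{eq-expand}
\lVert sts-t\rVert=\lVert u^2-1\rVert\geq(2-\lVert s-t\rVert)\lVert s-t\rVert.
\end{equation}
Consider the real Banach space
\[
K_s:=\{h\in M\mid h^*=-h,\ sh=-hs\}.
\]
If $h,k\in K_s$, then $e^hs=e^{h/2}se^{-h/2}$ belongs to $\S$, and
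\begin{equation}\label{eq-product}
(e^hs)(e^{-k}s)(e^hs)=e^he^ke^hs.
\end{equation}
Conversely, \emph{every symmetry $t$ with $\lVert t-s\rVert<2$ equals $e^hs$ for some $h\in K_s$}.
Indeed, the spectrum of the unitary $ts$ misses $-1$, and $s(ts)s=(ts)^{-1}$, so we can take for $h$ the principal logarithm of $ts$.
The same notation and remarks apply to $\S'$.

\begin{lemma}\label{lem-reflection}
If $s,t\in\S$ and $\lVert s-t\rVert<1/2$, then $\Phi(sts)=\Phi(s)\Phi(t)\Phi(s)$.
\end{lemma}
\begin{proof}
Put $\varepsilon:=\lVert s-t\rVert=\lVert s-sts\rVert$.
Let $G$ be the group of surjective isometries of $\S$ which map the set $\{t,sts\}$ onto itself, and put $\lambda:=\sup_{g\in G}\lVert g(s)-s\rVert$.
For $g\in G$, both $g(s)$ and $s$ are at distance $\varepsilon$ from $g(t)$, so $\lambda\leq2\varepsilon$.
Since $\rho_s\in G$, we also have $g^{-1}\rho_sg\in G$, and \eqref{eq-expand} gives
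\[
\lambda\geq\lVert g^{-1}\rho_sg(s)-s\rVert=\lVert sg(s)s-g(s)\rVert\geq(2-2\varepsilon)\lVert g(s)-s\rVert.
\]
Hence $\lambda\geq(2-2\varepsilon)\lambda$, which forces $\lambda=0$.
Thus every element of $G$ fixes $s$.

We have $\lVert\Phi(sts)-\Phi(t)\rVert\leq2\varepsilon$, so $\Phi(sts)=e^h\Phi(t)$, where $h\in K_{\Phi(t)}$ is a principal logarithm.
The symmetry $m:=e^{h/2}\Phi(t)\in\S'$ satisfies
\[
m\Phi(t)m=\Phi(sts),\quad \lVert m-\Phi(t)\rVert=\lVert e^{h/2}-1\rVert\leq\lVert e^h-1\rVert\leq2\varepsilon.
\]
It follows that $\Phi^{-1}\rho_m\Phi\in G$, and therefore $m\Phi(s)m=\Phi(s)$.
As $\lVert m-\Phi(s)\rVert\leq3\varepsilon<2$, inequality \eqref{eq-expand} shows that $m=\Phi(s)$.
\end{proof}

\begin{lemma}\label{lem-linear}
For each $s\in\S$ there is a real linear surjective isometry $L\colon K_s\to K_{\Phi(s)}$ such that
\[
\Phi(e^hs)=e^{L(h)}\Phi(s),\quad h\in K_s.
\]
Moreover, if a surjective isometry $\Psi\colon\S\to\S'$ agrees with $\Phi$ on a nonempty open subset of $\S$, then $\Psi=\Phi$.
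\end{lemma}
\begin{proof}
Fix $h\in K_s$, and put $\gamma(\alpha):=\Phi(e^{\alpha h}s)$ and $u(\alpha):=\gamma(\alpha)\gamma(0)$ for $\alpha\in\R$.
If $\lVert\delta h\rVert<1/2$, then \eqref{eq-product} and Lemma \ref{lem-reflection} give $\gamma(\alpha+\delta)=\gamma(\alpha)\gamma(\alpha-\delta)\gamma(\alpha)$, that is,
\[
\gamma(\alpha+\delta)\gamma(\alpha)=\gamma(\alpha)\gamma(\alpha-\delta),\quad\alpha\in\R.
\]
So $\gamma((n+1)\delta)\gamma(n\delta)=u(\delta)$, and hence $u(n\delta)=u(\delta)^n$, for all $n\in\Z$.
Any two rationals are integer multiples of one such $\delta$.
Thus $u(\alpha+\beta)=u(\alpha)u(\beta)$ for rational $\alpha,\beta$, and by continuity for all real $\alpha,\beta$.
As a norm continuous one-parameter unitary group, $u$ has the form $u(\alpha)=e^{\alpha L(h)}$ for a unique skew-adjoint $L(h)\in N$.
Differentiating $\gamma(0)u(\alpha)\gamma(0)=u(\alpha)^*$ at $0$, we get $L(h)\in K_{\Phi(s)}$.

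Now $\Phi(e^{\alpha h}s)=e^{\alpha L(h)}\Phi(s)$ for all $\alpha$, so
\[
\lVert e^{\alpha L(h)}-e^{\alpha L(k)}\rVert=\lVert e^{\alpha h}-e^{\alpha k}\rVert,\quad h,k\in K_s.
\]
Dividing by $\alpha$ and letting $\alpha\downarrow0$, we see that $L$ is an isometry.
The same construction for $\Phi^{-1}$ gives its inverse, and $L(0)=0$.
By the Mazur--Ulam theorem, $L$ is real linear.

Finally, let $U$ be the interior of the set where $\Psi=\Phi$.
If $s\in U$, then the linear maps attached to $\Phi$ and $\Psi$ at $s$ agree near $0$, hence everywhere.
So $U$ contains the open ball of radius $2$ in $\S$ around each of its points.
Thus $U$ is closed, and $U=\S$ by connectedness.
\end{proof}

The first half of the next proof is the usual way of showing that an isometry preserves cubes (cf.\ \cite{Da}).
The second half uses the reflections once more, and so obtains information which the norm of $K_s$ does not contain.

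\begin{lemma}\label{lem-triple}
The map $L$ satisfies $L(hkh)=L(h)L(k)L(h)$ for all $h,k\in K_s$.
\end{lemma}
\begin{proof}
A skew-adjoint element $v$ is a partial isometry if and only if $v^3=-v$, and this holds if and only if $\lVert v\rVert\leq1$ and $e^{2\pi v}=1$.
By Lemma \ref{lem-linear}, $L$ therefore preserves partial isometries.
If $v,w\in K_s$ are partial isometries with $vw=0$, then $\lVert L(v)\pm L(w)\rVert=\lVert v\pm w\rVert\leq1$.
The parallelogram identity gives $L(v)^*L(v)+L(w)^*L(w)\leq1$.
So these two projections are orthogonal, and $L(v)L(w)=0$.

Write $h\in K_s$ as $ia$, so that $a=a^*$ and $sas=-a$.
As $I$ runs over a partition of $(0,\lVert h\rVert]$ into finitely many intervals, the elements $i(\chi_I(a)-\chi_I(-a))$ are partial isometries in $K_s$ with pairwise zero products.
By the spectral theorem, $h$ is a norm limit of real linear combinations of such families.
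Consequently $L(h^n)=L(h)^n$ for every odd $n\geq1$, and so
\begin{equation}\label{eq-sinh}
L(e^h-e^{-h})=e^{L(h)}-e^{-L(h)},\quad h\in K_s.
\end{equation}

Fix $h,k\in K_s$, and put $h':=L(h)$ and $k':=L(k)$.
For small $\alpha,\beta\in\R$, formula \eqref{eq-product} shows that $e^{\alpha h}e^{\beta k}e^{\alpha h}s$ is a symmetry close to $s$, so it equals $e^ls$ for some $l\in K_s$.
Applying $\Phi$ and using Lemmas \ref{lem-reflection} and \ref{lem-linear}, we obtain $e^{\alpha h'}e^{\beta k'}e^{\alpha h'}=e^{L(l)}$.
Thus \eqref{eq-sinh} for $l$ reads
\[
L\bigl(e^{\alpha h}e^{\beta k}e^{\alpha h}-e^{-\alpha h}e^{-\beta k}e^{-\alpha h}\bigr)
=e^{\alpha h'}e^{\beta k'}e^{\alpha h'}-e^{-\alpha h'}e^{-\beta k'}e^{-\alpha h'}.
\]
Compare the coefficients of $\alpha^2\beta$ here, and the coefficients of $\beta$ in the identity $L((h+\beta k)^3)=(h'+\beta k')^3$.
We get, respectively,
\begin{align*}
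L(h^2k+2hkh+kh^2)&=h'^2k'+2h'k'h'+k'h'^2,\\
L(h^2k+hkh+kh^2)&=h'^2k'+h'k'h'+k'h'^2.
\end{align*}
The difference of these two equations is the assertion.
\end{proof}

The two remaining lemmas are algebraic.
In both, $p\in M$ and $q\in N$ are projections, and $\ell\colon pMp^{\perp}\to qNq^{\perp}$ is a real linear bijection.
The first one adapts to corners an argument for rings which goes back to Herstein and Smiley \cite{H}, \cite{Sm}; the passage from \eqref{eq-herstein} to \eqref{eq-disjoint} follows Bre\v{s}ar \cite{B}.

\begin{lemma}\label{lem-split}
Suppose that $\ell(xy^*x)=\ell(x)\ell(y)^*\ell(x)$ for all $x,y\in pMp^{\perp}$.
Then there is a central projection $r\in N$ such that
\[
\ell(xy^*w)=\ell(x)\ell(y)^*\ell(w)\,r+\ell(w)\ell(y)^*\ell(x)\,r^{\perp},\quad x,y,w\in pMp^{\perp}.
\]
\end{lemma}
\begin{proof}
Write $\hat{x}$ for $\ell(x)$.
Polarizing the hypothesis, we have
\begin{equation}\label{eq-polar}
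\ell(xy^*w+wy^*x)=\hat{x}\hat{y}^*\hat{w}+\hat{w}\hat{y}^*\hat{x}.
\end{equation}
Fix $x,y,w\in pMp^{\perp}$ and put
\[
u:=xy^*w,\quad v:=wy^*x,\quad a:=\hat{x}\hat{y}^*\hat{w},\quad b:=\hat{w}\hat{y}^*\hat{x},\quad A:=\hat{u}-a,\quad B:=\hat{u}-b.
\]
By \eqref{eq-polar}, $\hat{u}+\hat{v}=a+b$.
Let $d\in pMp^{\perp}$ and $n:=\hat{d}^*$.
Since $ud^*v=x(y(wd^*w)^*y)^*x$, three applications of the hypothesis give $\ell(ud^*v)=anb$.
Likewise $\ell(vd^*u)=bna$.
Adding these and using \eqref{eq-polar}, we get $\hat{u}n\hat{v}+\hat{v}n\hat{u}=anb+bna$.
Therefore
\begin{equation}\label{eq-herstein}
AnB+BnA=2\hat{u}n\hat{u}-\hat{u}n(\hat{u}+\hat{v})-(\hat{u}+\hat{v})n\hat{u}+anb+bna=0.
\end{equation}
Here $n$ is an arbitrary element of $q^{\perp}Nq$.
As $A,B\in qNq^{\perp}$, it follows that $AnB=-BnA$ for every $n\in N$.
For $X:=AnB$ and $m\in N$, we use this three times:
\[
XmX=An(BmA)nB=-A(nAm)BnB=B(nAm)AnB=-XmX.
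\]
Taking $m=X^*$, we obtain $X=0$.
Thus $ANB=0$.

Now regard $A$ and $B$ as functions of $(x,y,w)$; they are additive in each variable.
In general, let $f,g$ be additive maps into $N$ with $f(\xi)Ng(\xi)=0$ for all $\xi$.
Then $f(\xi)ng(\eta)=-f(\eta)ng(\xi)$ for $n\in N$.
Multiplication by $z(g(\eta))$ fixes the left side and annihilates the right side, so $f(\xi)Ng(\eta)=0$ for all $\xi,\eta$.
Applying this remark to the three variables in turn, we find that
\begin{equation}\label{eq-disjoint}
A(x_1,y_1,w_1)\,N\,B(x_2,y_2,w_2)=0
\end{equation}
for all choices of the six variables.
Let $r$ be the supremum of the central supports of all values of $B$.
Then $Ar=0$ and $Br^{\perp}=0$ identically, which is the assertion.
\end{proof}

The next lemma is the real linear version of a standard fact: a ternary isomorphism extends to the linking algebras (see \cite{Ha}, \cite{So}).
A \emph{real $^*$-isomorphism} is a real linear bijection which preserves products and adjoints.
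Such a map is isometric, because it preserves the spectrum of $x^*x$.

\begin{lemma}\label{lem-extend}
Suppose that $p,p^{\perp},q,q^{\perp}$ have central support $1$, and that $\ell(xy^*w)=\ell(x)\ell(y)^*\ell(w)$ for all $x,y,w\in pMp^{\perp}$.
Then $\ell$ extends to a real $^*$-isomorphism $\theta\colon M\to N$ with $\theta(p)=q$.
\end{lemma}
\begin{proof}
Put $M_0:=pMp+p^{\perp}Mp^{\perp}$ and $M_1:=pMp^{\perp}+p^{\perp}Mp$, and define $N_0,N_1\subset N\subset\B(\H)$ in the same way from $q$.
For $x,y\in pMp^{\perp}$, set $\theta(x+y^*):=\ell(x)+\ell(y)^*$.
This is a real linear bijection from $M_1$ onto $N_1$ which preserves adjoints and products of three elements.
Since $z(q)=z(q^{\perp})=1$, the span of $N_1\H$ is dense in $\H$.
Hence an operator $b$ with $bN_1=0$ or $N_1b=0$ is zero.

Let $u\in M_0$ be unitary.
For $x,y,w\in M_1$ we have
\[
\theta(w)\theta(ux)^*\theta(uy)=\theta(wx^*y)=\theta(w)\theta(x)^*\theta(y),
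\]
so $\theta(ux)^*\theta(uy)=\theta(x)^*\theta(y)$.
Thus the assignment $\theta(x)\xi\mapsto\theta(ux)\xi$, $x\in M_1$, $\xi\in\H$, extends to a unitary on $\H$.
It commutes with the commutant of $N$, so it belongs to $N$.
Every $a\in M_0$ is a real linear combination of unitaries of $M_0$.
So there is a unique $\theta(a)\in N$ with
\[
\theta(ax)=\theta(a)\theta(x),\quad x\in M_1.
\]
By uniqueness, $\theta$ is real linear, unital and multiplicative on $M_0$, and $\theta(p)=q$.
It preserves adjoints because it preserves unitaries.
Its values commute with $q$, so $\theta(M_0)\subset N_0$, and the same construction for $\ell^{-1}$ gives an inverse $N_0\to M_0$.

We now have a real linear bijection $\theta$ from $M=M_0\oplus M_1$ onto $N=N_0\oplus N_1$ which preserves adjoints.
It is multiplicative on $M_0\times M_0$ and $M_0\times M_1$, hence on $M_1\times M_0$ by taking adjoints.
It is multiplicative on $M_1\times M_1$ because $\theta(xy)\theta(w)=\theta(xyw)=\theta(x)\theta(y)\theta(w)$ for $x,y,w\in M_1$.
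\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-G}]
Fix $p\in\P$, put $q:=T(p)$ and $s:=2p-1$, and take $L\colon K_s\to K_{\Phi(s)}$ from Lemma \ref{lem-linear}.
The map $x\mapsto x-x^*$ is a real linear bijection from $pMp^{\perp}$ onto $K_s$, and from $qNq^{\perp}$ onto $K_{\Phi(s)}$.
So the formula
\[
L(x-x^*)=\ell(x)-\ell(x)^*
\]
defines a real linear bijection $\ell\colon pMp^{\perp}\to qNq^{\perp}$.
Since $(x-x^*)(y-y^*)(x-x^*)=(xy^*x)^*-xy^*x$, Lemma \ref{lem-triple} shows that $\ell$ satisfies the hypothesis of Lemma \ref{lem-split}.
Take the central projection $r$ given there, and put
\[
\tilde{q}:=qr+q^{\perp}r^{\perp},\quad \tilde{\ell}(x):=\ell(x)r-\ell(x)^*r^{\perp}.
\]
Then $z(\tilde{q})=z(\tilde{q}^{\perp})=1$, and $\tilde{\ell}$ is a real linear bijection from $pMp^{\perp}$ onto $\tilde{q}N\tilde{q}^{\perp}$.
Taking adjoints reverses the order of the factors on $r^{\perp}$, so $\tilde{\ell}(xy^*w)=\tilde{\ell}(x)\tilde{\ell}(y)^*\tilde{\ell}(w)$.
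By Lemma \ref{lem-extend}, $\tilde{\ell}$ extends to a real $^*$-isomorphism $\theta\colon M\to N$ with $\theta(p)=\tilde{q}$.
As $\tilde{\ell}(x)-\tilde{\ell}(x)^*=\ell(x)-\ell(x)^*$, we have $\theta=L$ on $K_s$.

Put $\Psi:=(r-r^{\perp})\theta$.
It maps the symmetries of $M$ isometrically onto those of $N$, and $\Psi(s)=2q-1=\Phi(s)$.
Hence it maps $\S$ onto $\S'$.
Moreover,
\[
\Psi(e^hs)=e^{\theta(h)}\Psi(s)=e^{L(h)}\Phi(s)=\Phi(e^hs),\quad h\in K_s.
\]
So $\Psi=\Phi$ near $s$, and by Lemma \ref{lem-linear} on all of $\S$.
In terms of projections, this says that
\[
T(f)=\theta(f)r+\theta(f^{\perp})r^{\perp},\quad f\in\P.
\]
Finally, $J(a+ib):=\theta(a)+i\theta(b)$, for self-adjoint $a,b\in M$, defines a Jordan $^*$-isomorphism from $M$ onto $N$ which agrees with $\theta$ on projections.
\end{proof}

\section{Isometries between projection lattices}\label{lattice}
For completeness, we pass from one component to the whole of $\P(M)$.

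\begin{theorem}[Mori {\cite[Theorem 3.1]{Mori}}]\label{thm-l}
Suppose that neither of the von Neumann algebras $M$ and $N$ has a direct summand of type I$_1$.
Then there is a surjective isometry from $\P(M)$ onto $\P(N)$ if and only if there is a Jordan $^*$-isomorphism from $M$ onto $N$.
\end{theorem}

\begin{proof}
A Jordan $^*$-isomorphism is isometric and maps $\P(M)$ onto $\P(N)$.
For the converse we follow the reduction in \cite{Mori}.
Let $T\colon\P(M)\to\P(N)$ be a surjective isometry; we may assume $M\neq0$.

Choose a maximal family of projections $p_j\in M$ for which the central projections $c_j:=z(p_j)z(p_j^{\perp})$ are nonzero and mutually orthogonal.
If $\sum_jc_j\neq1$, then the complementary summand is not abelian.
It contains a noncentral projection, which could be added to the family.
So $\sum_jc_j=1$, and $p:=\sum_jp_jc_j$ satisfies $z(p)=z(p^{\perp})=1$.

The formula $e^hs=e^{h/2}se^{-h/2}$ shows that nearby projections are unitarily equivalent, and hence so are any two projections in one component.
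Since also $K_{2p-1}\neq0$, the component $\P$ of $p$ is a proper Grassmann space.
Its image $\Q:=T(\P)$ is a component of $\P(N)$.
Put $c:=z(q)z(q^{\perp})$, which is the same for all $q\in\Q$.
The projection $qc^{\perp}=1-z(q^{\perp})$ is also independent of $q\in\Q$.
As $\P(N)=\P(Nc)\times\P(Nc^{\perp})$, multiplication by $c$ maps $\Q$ isometrically onto a proper Grassmann space in $Nc$.
By Theorem \ref{thm-G}, there is a Jordan $^*$-isomorphism $\varphi$ from $M$ onto the direct summand $Nc$ of $N$.
In the same way, there is a Jordan $^*$-isomorphism $\psi$ from $N$ onto a direct summand of $M$.

We finish with the fixed point proof of the Schr\"oder--Bernstein theorem.
The maps $\varphi$ and $\psi$ preserve order and send central projections to central projections.
So $f\mapsto\psi(\varphi(f)^{\perp})^{\perp}$ is an order preserving self-map of the complete lattice of central projections of $M$.
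Every order preserving self-map of a complete lattice has a fixed point \cite{T}, so $f^{\perp}=\psi(\varphi(f)^{\perp})$ for some central projection $f$.
Then $\varphi$ maps $Mf$ onto $N\varphi(f)$, and $\psi^{-1}$ maps $Mf^{\perp}$ onto $N\varphi(f)^{\perp}$.
The direct sum of these two maps is a Jordan $^*$-isomorphism from $M$ onto $N$.
\end{proof}

As noted in \cite{Mori}, the assumption on type I$_1$ summands cannot be dropped.
Distinct projections in an abelian algebra are at distance $1$, so the metric records only how many there are.

\end{document}
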